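\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\orb}{\mathrm{orb}}
\newcommand{\Nm}{\mathrm{N}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Log}{Log}
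\DeclareMathOperator{\Boxe}{Box}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Sha}{Sha}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{Notations}[theorem]{Notations}
\numberwithin{equation}{section}

\begin{document}

\title[Multi-heights on toric stacks]{Multi-height distribution on toric stacks: the optimal error exponent and the non-split case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every split toric stack over $\Q$ and every direction in the interior of the dual of the orbifold effective cone, we determine the optimal exponent in the error term of the multi-height asymptotic formula. A ray of the fan contributes the exponent $1$ and a twisted sector the exponent $1-\vartheta$, where $\vartheta$ is the error exponent for squarefree integers. We find the asymptotic behaviour in all other directions as well. Finally, we prove the multi-height formula, with a constant of Peyre's type, equidistribution and an explicit power saving, for toric stacks over any number field, split or not.
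\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The conjectures of Batyrev, Manin and Peyre \cite{BM,Pey95} predict the number of rational points of bounded anticanonical height on a Fano variety. Peyre later asked in \cite[Question 4.8]{Pey21} for a finer statement, in which the heights relative to all line bundles are prescribed simultaneously. Split toric varieties were studied from this point of view by Demirhan and Takloo-Bighash \cite{DT} and by Bongiorno \cite{Bon24}. Takloo-Bighash, Tanimoto and Tschinkel \cite[Theorem 2]{TTT} have recently answered the question, without error term, for a class of varieties which contains all smooth projective toric varieties over number fields.

For a Deligne--Mumford stack $X$, the heights of Darda and Yasuda \cite{DY1} define a multi-height $h$ with values in $\Pic_{\orb}(X)^{\vee}_{\R}$. For split toric stacks, the count by anticanonical height is due to them \cite{DY2}. The multi-height problem was treated by Gundlach \cite{Gun} for $BG$, with $G$ a constant abelian group, and by Bongiorno \cite{Bon} for split toric stacks over $\Q$. Let $\D$ be a finite union of compact polyhedra, let $u$ be in the interior of the dual of the orbifold effective cone, and put $\D_B=\D+\log(B)u$. The main theorem of \cite{Bon} reads
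\begin{equation}\label{eq_main}
\sharp X(\Q)_{h\in \D_B}=B^{\langle\omega_{X,\orb}^{-1},u\rangle}\bigl(\tau_{\orb}(X)\,\nu(\D)+O(B^{-\delta+\eps})\bigr),
\end{equation}
with $\delta=\frac12\min_i\langle[D_i],u\rangle$. Here $i$ runs over the set $R$ of rays and the set $S$ of twisted sectors; see Remark~\ref{rem_normalisation} for the normalisation of the constant. For toric varieties, \cite{Bon24} replaces $\frac12$ by $1-1/l$, where $l$ is the smallest size of a primitive collection.

Our first result gives the best possible value of $\delta$. Let $Q(x)$ be the number of positive squarefree integers up to $x$, and set
\[
\vartheta=\inf\bigl\{\theta>0\mid Q(x)=x/\zeta(2)+O(x^{\theta})\bigr\}.
\]

\begin{theorem}\label{thm_A}
Let $X$ be a split toric stack over $\Q$ with its natural heights, and let $u$ be in the interior of the dual of the orbifold effective cone. Put
\[
\delta(u)=\min\Bigl\{\min_{\rho\in R}\langle[D_\rho],u\rangle,\ (1-\vartheta)\min_{s\in S}\langle[D_s],u\rangle\Bigr\}.
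\]
\begin{enumerate}
\item Formula \eqref{eq_main} holds with $\delta=\delta(u)$, for every $\D$ and every $\eps>0$.
\item There is a compact polyhedron $\D$ with non-empty interior for which the error term in \eqref{eq_main} is not $O(B^{-\delta})$ for any $\delta>\delta(u)$.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm_uniform} is a more precise form of (1), uniform in the translation vector. It is classical that $\frac14\leqslant\vartheta\leqslant\frac12$, the lower bound being due to Evelyn and Linfoot \cite{EL}. The optimal exponent is therefore $\min_\rho\langle[D_\rho],u\rangle$, twice that of \cite{Bon}, whenever this number is at most $\frac12\min_s\langle[D_s],u\rangle$. This covers all smooth toric varieties. In general it depends on $\vartheta$, whose conjectural value $\frac14$ would imply the Riemann hypothesis. Under that hypothesis $\vartheta\leqslant\frac{11}{35}$ by \cite{Liu}. The zero-free half-plane $\Re s>\frac78$ of the preprint \cite{OAI} gives $\vartheta\leqslant\frac{8}{17}$ (Remark~\ref{rem_axer}), which makes $\delta(u)$ strictly larger than the exponent of \cite{Bon} for all $X$ and $u$. Our theorems do not depend on \cite{OAI}.

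The second result removes the condition on $u$.

\begin{theorem}\label{thm_B}
Let $X$ be as above and let $u\in\Pic_{\orb}(X)^{\vee}_{\R}$ be arbitrary. Write $u_i=\langle[D_i],u\rangle$, and define $\delta(u)$ as above using only the indices with $u_i>0$. There is an explicit Radon measure $\nu_u$, depending only on the signs of the $u_i$, such that
\[
\sharp X(\Q)_{h\in \D_B}=B^{\sum_i\max(u_i,0)}\bigl(\nu_u(\D)+O(B^{-\delta(u)+\eps})\bigr)
\]
for large $B$. If $\nu_u=0$, the left-hand side vanishes for large $B$. If $u$ lies on the boundary of the dual of the orbifold effective cone, then $\nu_u$ is not a multiple of $\nu$.
\end{theorem}

The third result removes the conditions on the field, on the Galois action and on the heights. For a Galois orbit $o$ of rays or of geometric twisted sectors, let $n_o$ be the degree over $\Q$ of the field of definition of one of its elements, and put
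\[
[D_o]=\sum_{i\in o}[D_i],\qquad
\kappa_o=\begin{cases}1/n_o&\text{if }o\subset R,\\ 1/\max(2,n_o)&\text{if }o\subset S.\end{cases}
\]

\begin{theorem}\label{thm_C}
Let $X$ be a toric stack over a number field $K$, not necessarily split, with any system of heights. Let $u$ be in the interior of the dual of the orbifold effective cone. For every continuous function $f$ on $\prod_vX(K_v)$,
\[
\lim_{B\to\infty}B^{-\langle\omega_{X,\orb}^{-1},u\rangle}\sum_{P\in X(K)_{h\in\D_B}}\frac{f(P)}{\#\Aut(P)}
=\beta_{\orb}(X)\,\nu(\D)\int_{X(\A_K)^{\cT}}f\,d\mu_X ,
\]
where $\beta_{\orb}(X)=\#H^1(K,\Pic_{\orb}(X_{\overline K}))$. If the system of heights is regular, then
\[
\sharp X(K)_{h\in\D_B}=B^{\langle\omega_{X,\orb}^{-1},u\rangle}\Bigl(\beta_{\orb}(X)\tau_{\orb}(X)\nu(\D)+O\bigl(B^{-\min_o\kappa_o\langle[D_o],u\rangle+\eps}\bigr)\Bigr).
\]
\end{theorem}

The measure $\mu_X$, the descent set $X(\A_K)^{\cT}$ and its volume $\tau_{\orb}(X)>0$ are defined in \S\ref{ss_tamagawa}. Regularity is a Lipschitz condition (Definition~\ref{def_regular}). The non-split case is proposed in the introduction of \cite{Bon}, which credits Santens with the construction of the extended universal torsor of $BG$ for $G$ abelian. We do not claim that the exponent in Theorem~\ref{thm_C} is optimal. For projective spaces it is Schanuel's \cite{Sch}, and already over $\Q(i)$ its improvement is tied to the Gauss circle problem.

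As in \cite{Sal,Bon}, we count points on a torsor. The main point in Theorem~\ref{thm_A} is that the M\"obius inversion should remove only the conditions which link different coordinates. It then expresses the count through products of one-dimensional measures, and it can be inverted in each sector coordinate, so that estimates pass in both directions between $X$ and $Q(x)$. Theorem~\ref{thm_C} combines Schanuel's treatment of units with the sum over twisted torsors used by Salberger \cite{Sal} and Peyre \cite{Pey98}.

\subsection{Terminology}

Let $\Gamma=\Gal(\overline K/K)$. A \emph{stacky fan over $K$} consists of a finitely generated abelian group $N$, a complete simplicial fan $\Sigma$ in $N_\R$, an element $b_\rho\in N$ whose image $\overline b_\rho$ spans $\rho$ for each ray $\rho$, and a continuous action of $\Gamma$ on $N$ which preserves $\Sigma$ and permutes the $b_\rho$. A \emph{toric stack over $K$} is the stack attached to such data, with $N\neq0$, in \S\ref{ss_torsor}. It is \emph{split} if the action is trivial. Examples are the smooth projective equivariant compactifications of all $K$-tori and the stacks $BG$ for all finite commutative $K$-group schemes $G$.

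We write $X(K)_{h\in\D}$ for the set of isomorphism classes of points $P$ with $h(P)\in\D$. The symbol $\#$ denotes the ordinary cardinality, and $\sharp$ the groupoid cardinality, in which $P$ has weight $1/\#\Aut(P)$. The set $\D$ is always a finite union of compact convex polyhedra. Implied constants may depend on $X$, its heights, $\D$, $u$ and $\eps$. An empty minimum is $+\infty$.

\subsection{Outline of the article}

Section 2 describes the extended universal torsor and the local parametrization. In Section 3 we lift the height to this torsor and its twists, and define the Tamagawa number. Section 4 proves the upper bounds over $\Q$, and Section 5 the matching lower bounds. Section 6, which is independent of Sections 4 and 5, proves Theorem~\ref{thm_C}.

\section{Toric stacks and their integral parametrization}

\subsection{The extended universal torsor}\label{ss_torsor}

\begin{Notations}
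A set is \emph{conical} if it is the set of rays of a cone of $\Sigma$. Let $\Boxe$ be the set of $s\in N$ whose image in $N_\R$ is $\sum_{\rho\in R}q_\rho(s)\overline b_\rho$, with $0\leqslant q_\rho(s)<1$ and $q(s)$ of conical support. Put $S=\Boxe\setminus\{0\}$, $I=R\sqcup S$, and $b_s=s$ for $s\in S$. The map $\beta:\Z^I\to N$, $e_i\mapsto b_i$, is surjective and $\Gamma$-equivariant. Let $\Lambda$ be its kernel and $r$ the rank of $\Lambda$. With the convention $e_0=0$, we set
\[
\gamma_s=e_s-\sum_{\rho\in R}q_\rho(s)e_\rho\in\Lambda_\Q\qquad(s\in\Boxe).
\]
For $t\in\R^I$ we write $\deg t=\sum_it_i$.
\end{Notations}

Let $E=\prod_{o\in I/\Gamma}K_o$ be the \'etale $K$-algebra with $\Hom_K(E,\overline K)=I$, so that $n_o=[K_o:\Q]$. We regard $E$ as an affine space over $K$. Let $\cT$ be its open subvariety whose geometric points are the $y\in\overline K{}^I$ with $\{i\mid y_i=0\}$ conical. Let $T$ be the $K$-torus with cocharacter module $\Lambda$, and let $[D_i]\in\Lambda^\vee$ be the $i$-th coordinate. The torus $T$ acts on $\cT$ by $(gy)_i=[D_i](g)y_i$, and we put
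\[
X=[\cT/T],\qquad q:\cT\to X.
\]
In the split case $X$ is the toric stack of \cite{BCS}, by \cite[Proposition 2.3]{Jia}, and $q$ is the extended universal torsor of \cite{Bon}, up to inverting the action.

For $\chi\in\Lambda^\vee$, let $L_\chi$ be the line bundle on $X_{\overline K}$ whose sections are the functions of weight $\chi$ on $\cT$. We use the following facts, which are collected in \cite[\S5]{Bon}.
\begin{itemize}
\item The sectors of $X_{\overline K}$ are indexed by $\Boxe$ \cite{BCS}. The sector $s$ corresponds to the class of $-\gamma_s$ in $\Lambda_\Q/\Lambda=\Hom(\widehat\mu,T_{\overline K})$.
\item The map $\chi\mapsto(L_\chi,\,s\mapsto\langle\chi,\gamma_s\rangle)$ is an isomorphism from $\Lambda^\vee$ to $\Pic_{\orb}(X_{\overline K})$ \cite[Proposition 21]{CCIT}, \cite[Appendix A]{Bon}.
\item We have $\omega^{-1}_{X,\orb}=\sum_i[D_i]$, and the $[D_i]$ generate the orbifold effective cone of $X_{\overline K}$ \cite{DY2,DY3}.
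\end{itemize}
These identifications are $\Gamma$-equivariant. Since $X$ is proper and has a rational point, $\Pic_{\orb}(X)=(\Lambda^\vee)^\Gamma$. We put
\[
V=\Pic_{\orb}(X)^\vee_\R=\Lambda_\R^\Gamma\subset\R^I
\]
and denote by $\pr:\Lambda_\R\to V$ the averaging map. For $t\in V$ we have $\langle\omega_{X,\orb}^{-1},t\rangle=\deg t$. The dual of the orbifold effective cone is defined by $t_i\geqslant0$ for all $i$, and its interior by $t_i>0$ for all $i$. Finally $\nu=e^{\deg t}dt$, where $dt$ gives covolume one to the dual lattice of $\Pic_{\orb}(X)$.

\subsection{A combinatorial lemma}

\begin{definition}
A vector in $[0,\infty]^I$ is \emph{reduced} if its support is conical. For $s\in\Boxe$, let $A_s$ be the set of $a\in(\N\cup\{\infty\})^I$ such that $a-\gamma_s$ is reduced. Put $A=\bigsqcup_sA_s$.
\end{definition}

Thus $a\in A$ if and only if $\sum_{s\in S}a_s\leqslant1$ and the $\overline b_i$ with $a_i>0$ lie in a common cone. The set $A$ contains $0$ and every $e_i$, and it is stable under decreasing a coordinate. Membership in $A$ depends on a ray coordinate $a_\rho$ only through whether it vanishes.

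\begin{lemma}\label{lem_comb}
Let $x\in(\R\cup\{\infty\})^I$ be such that $Z=\{i\mid x_i=\infty\}$ is conical.
\begin{enumerate}
\item There is a unique $t(x)\in\Lambda_\R$ such that $x+t(x)$ is reduced. It is a continuous piecewise linear function $t_Z$ of $(x_i)_{i\notin Z}$. Moreover $t(x')=t_Z((x'_i)_{i\notin Z})$ for all $x'$ near $x$.
\item If $x\in(\Z\cup\{\infty\})^I$, there is a unique $\alpha\in\Lambda$ such that $x+\alpha\in A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\sigma$ be the cone spanned by $Z$. The cones containing $\sigma$ project to a complete simplicial fan in $N_\R/\R\sigma$. Hence there is a unique $z\in\R_{\geqslant0}^{I\setminus Z}$ such that $Z\cup\supp z$ is conical and $\sum_{i\notin Z}(z_i-x_i)\overline b_i\in\R\sigma$. It is continuous and piecewise linear in $(x_i)_{i\notin Z}$. As $(\overline b_\rho)_{\rho\in Z}$ is a basis of $\R\sigma$, the vector $(z_i-x_i)_{i\notin Z}$ extends uniquely to an element of $\Lambda_\R$, which is $t(x)$. If $x'$ is near $x$, its coordinates in $Z$ are large, so $x'+t_Z((x'_i)_{i\notin Z})$ is reduced. This proves (1).

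Let $x$ be integral and put $t=t(x)$. The vector of fractional parts $\{t\}$ is supported in the conical set $\supp(x+t)$. Hence $s=\beta(-\lfloor t\rfloor)$ belongs to $\Boxe$, with $q(s)=\{t\}$. Then $\alpha=t+\gamma_s=\lfloor t\rfloor+e_s$ lies in $\Lambda$, and $x+\alpha=\lfloor x+t\rfloor+e_s$ lies in $A_s$. Conversely, if $x+\alpha'\in A_{s'}$, then $t=\alpha'-\gamma_{s'}$ by (1). Thus $\lfloor t\rfloor=\alpha'-e_{s'}$, which gives $s'=s$ and $\alpha'=\alpha$.
\end{proof}

\subsection{Recollections on tori}\label{ss_tori}

\begin{Notations}
For each place $v$ we fix $\overline K\subset\overline K_v$, with decomposition group $\Gamma_v$, and we extend the normalised absolute value $|\cdot|_v$ to $\overline K_v$. For finite $v$, $q_v$ is the cardinality of the residue field, and $v$ is \emph{good} if inertia acts trivially on $N$. Define $\Log_v:T(\overline K_v)\to\Lambda_\R$ by $\langle\chi,\Log_vg\rangle=\log|\chi(g)|_v$. We put $E_v=E\otimes_KK_v$.

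The Haar measure on $K_v$ gives mass one to $\cO_v$ if $v$ is finite, and is $[K_v:\R]$ times Lebesgue measure otherwise. Let $L(z)=\prod_vL_v(z)$ be the Artin $L$-function of $\Lambda^\vee$, with $L_v=1$ for $v\mid\infty$, and let $L^*$ be its leading coefficient at $1$. Let $\Delta_K$ be the absolute discriminant of $K$.
\end{Notations}

We need the following classical results, for which we refer to Ono \cite{Ono1,Ono2}.
\begin{enumerate}
\item[(T1)] The map $\Log_v:T(K_v)\to\Lambda_\R^{\Gamma_v}$ is proper. It is surjective for $v\mid\infty$. For finite $v$, its kernel is the maximal compact subgroup $T(\cO_v)$ and its image is a full lattice, equal to $\log(q_v)\Lambda^{\Gamma_v}$ if $v$ is good.
\item[(T2)] The groups $H^1(K_v,T)$ and $\Sha(T)=\ker(H^1(K,T)\to\prod_vH^1(K_v,T))$ are finite.
\item[(T3)] Put $\mathbf K=\prod_{v\nmid\infty}T(\cO_v)$ and $U=T(K)\cap\mathbf K$. The group $T(\A_{K,f})/T(K)\mathbf K$ is finite. The map $(\Log_v)_{v\mid\infty}$ from $U$ to $\cL=\bigoplus_{v\mid\infty}\Lambda_\R^{\Gamma_v}$ has finite kernel $U_0$. Its image is a full lattice in $\cL^0=\{(t_v)\mid\sum_v\pr t_v=0\}$.
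\item[(T4)] Let $\omega_T$ be an invariant volume form on $T$. For almost all $v$, the group $T(\cO_v)$ has mass $L_v(1)^{-1}$ for $|\omega_T|_v$. Put $dg=(L^*)^{-1}\Delta_K^{-r/2}\prod_vL_v(1)|\omega_T|_v$. The image of $dg$ under $\sum_v\pr\Log_v:T(\A_K)/T(K)\to V$ is $\tau(T)\,dt$, where $\tau(T)=\#H^1(K,\Lambda^\vee)/\#\Sha(T)$.
\end{enumerate}

\subsection{Local description}

For $y\in\cT(\overline K_v)$ we set
\[
\lambda_v(y)=t\bigl((-\log|y_i|_v)_{i\in I}\bigr)\in\Lambda_\R .
\]
This is the unique $t\in\Lambda_\R$ such that $|y_i|_v\leqslant e^{t_i}$ for all $i$, with equality outside a conical set. In particular $\lambda_v(y)_s=\log|y_s|_v$ for $s\in S$, and
\begin{equation}\label{eq_equiv}
\lambda_v(gy)=\lambda_v(y)+\Log_vg .
\end{equation}

\begin{lemma}\label{lem_proper}
The map $\lambda_v:\cT(K_v)\to\Lambda_\R^{\Gamma_v}$ is proper. It is locally Lipschitz for $v\mid\infty$ and locally constant otherwise. The action of $T(K_v)$ on $\cT(K_v)$ is proper, with compact quotient.
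\end{lemma}

\begin{proof}
The values are $\Gamma_v$-invariant by uniqueness, and the local behaviour follows from Lemma~\ref{lem_comb}(1). The inverse image of a compact set $C$ consists of the $y\in E_v$ such that $(|y_i|_v)_i$ lies in the compact set $\{(e^{t_i-z_i})_i\mid t\in C,\ z\text{ reduced}\}$. Hence $\lambda_v$ is proper. The last assertion follows from \eqref{eq_equiv} and (T1).
\end{proof}

For good $v$, put $\Omega_v=\{y\in E_v\mid v(y)\in A\}$, where $v(y)=(v(y_i))_{i\in I}$. For the other finite places, let $\Omega_v$ be the inverse image under $\lambda_v$ of a bounded fundamental domain for $\Log_vT(K_v)$. In both cases $\Omega_v$ is compact, open and stable under $T(\cO_v)$, and
\begin{equation}\label{eq_local}
\cT(K_v)=\bigsqcup_{g\in T(K_v)/T(\cO_v)}g\,\Omega_v .
\end{equation}
For good $v$, this follows from (T1) and Lemma~\ref{lem_comb}(2), since the element $\alpha$ attached to $v(y)$ is $\Gamma_v$-invariant by uniqueness.

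Let $v$ be good and let $\psi_v$ be the residue map of \cite[Definition 2.17]{DY1}, extended to wild places as in \cite[\S4]{Bon}. It is compatible with unramified extensions, and for $y\in\cT(K_v^{\mathrm{nr}})$ we have
\begin{equation}\label{eq_residue}
v(y)\in A_s\ \Longrightarrow\ \psi_v(q(y))=s\quad\text{and}\quad\lambda_v(y)=-\log(q_v)\gamma_s .
\end{equation}
The second equality is the definition of $A_s$. The first is proved in \cite[\S6.2]{Bon} over $\Q_p$, and the argument is the same here. Choose a uniformizer $\pi$ and $n\geqslant1$ with $n\gamma_s\in\Lambda$. The point $(-n\gamma_s)(\pi^{1/n})\,y$ has a reduced valuation vector, so it is an integral point of $\cT$. It is equivariant for the homomorphism $\mu_n\to T$ given by $-n\gamma_s$. It therefore extends $q(y)$ to the $n$-th root stack, with closed fibre in the sector $s$.

\section{Lift of the stacky height and Tamagawa measures}

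\subsection{The twisted torsors}

\begin{lemma}\label{lem_H1}
We have $H^1(K_v,T)=0$ for good $v$, and $H^1(K,T)$ is finite.
\end{lemma}

\begin{proof}
Let $C$ be the Galois group of a finite unramified extension of $K_v$ over which the action on $N$ is trivial. The units of this extension are cohomologically trivial, so $H^1(K_v,T)=H^1(C,\Lambda)$. By Lemma~\ref{lem_comb}(2), $\beta$ induces an equivariant bijection $A\cap\N^I\to N$. Hence $(\Z^I)^C\to N^C$ is surjective. As $H^1(C,\Z^I)=0$, we get $H^1(C,\Lambda)=0$. The second assertion follows from (T2).
\end{proof}

Let $\xi\in H^1(K,T)$. The action of $T$ on $\cT$ factors through $R_{E/K}\G_m$, which has trivial $H^1$. The twist of $\cT$ by $\xi$ is thus $T$-equivariantly isomorphic to $\cT$. We obtain a $T$-torsor $q_\xi:\cT\to X$, given over $\overline K$ by $y\mapsto q(a_\xi y)$ for some $a_\xi\in(\overline K{}^\times)^I$. We take $q_0=q$. By the definition of a quotient stack, the $q_\xi$ induce an equivalence of groupoids
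\begin{equation}\label{eq_descent}
\bigsqcup_{\xi\in H^1(K,T)}[\cT(K)/T(K)]\simeq X(K).
\end{equation}
The same holds over $K_v$. With the quotient topology, $X(K_v)$ is therefore a compact Hausdorff space, by Lemma~\ref{lem_proper} and (T2).

\subsection{Local heights on the torsors}

Let $\chi\in\Pic_{\orb}(X)$. The sections $\ell$ of $q_\xi^*L_\chi$ with $\ell(gy)=\chi(g)^{-1}\ell(y)$ form a $K$-line, because this is so over $\overline K$. We fix a generator $\ell_{\xi,\chi}$, multiplicatively in $\chi$. It vanishes nowhere. For $\xi=0$ we take the tautological section $\ell_\chi$.

The \emph{natural metric} on $L_\chi$ is given on $\overline K_v$-points by
\[
\|\ell_\chi(y)\|_v=e^{-\langle\chi,\lambda_v(y)\rangle}.
\]
It is the metric used in \cite{Sal,Bon}. Indeed, suppose that no coordinate of $y$ vanishes, and put $n=-\sum_i\log|y_i|_v\,\overline b_i\in N_\R$. Then the section $y_s$ has norm $1$ and the section $y_\rho$ has norm $e^{-z_\rho}$, where $z_\rho$ is the coefficient of $\overline b_\rho$ when $n$ is written in a cone containing it. This is the usual toric metric, and the equality extends to the boundary by continuity.

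A \emph{system of heights} consists, for $\chi$ in a basis of $\Pic_{\orb}(X)$, of continuous metrics $\|\cdot\|_v$ on $L_\chi$ over $X(K_v)$ and of continuous functions $\varphi_{\chi,v}:X(K_v)\to\R$ for finite $v$. We require almost all $v$ to be \emph{natural}: the metric is the natural one and $\varphi_{\chi,v}(P)=\langle\chi,\gamma_{\psi_v(P)}\rangle$. Since two adelic norms agree at almost all places, this includes the heights of \cite{DY1,Bon}. We extend the data to all $\chi$ by tensor products. Put $\|\cdot\|'_v=q_v^{-\varphi_{\chi,v}}\|\cdot\|_v$ for finite $v$, and $\|\cdot\|'_v=\|\cdot\|_v$ otherwise. The multi-height $h:X(K)\to V$ and the local heights $h_{\xi,v}:\cT(K_v)\to V$ are defined by
\[
\langle\chi,h(P)\rangle=-\sum_v\log\|\ell\|'_v\quad(0\neq\ell\in P^*L_\chi),\qquad
\langle\chi,h_{\xi,v}(y)\rangle=-\log\|\ell_{\xi,\chi}(y)\|'_v .
\]

\begin{definition}\label{def_regular}
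The system is \emph{regular} if the $h_{\xi,v}$ are locally Lipschitz for $v\mid\infty$ and locally constant for finite $v$.
\end{definition}

This holds if the archimedean metrics are natural or smooth, and the remaining metrics and the $\varphi_{\chi,v}$ are locally constant.

\begin{prop}\label{prop_heights}
We have $h_{\xi,v}(gy)=h_{\xi,v}(y)+\pr\Log_vg$ for $g\in T(K_v)$, and $h(q_\xi(y))=\sum_vh_{\xi,v}(y)$ for $y\in\cT(K)$. The function $h_{\xi,v}$ vanishes on $\Omega_v$ for almost all $v$. If $\xi=0$, it does so for every good natural $v$.
\end{prop}

\begin{proof}
The two formulas follow from the definitions. If $v$ is good and natural, then $h_{0,v}(y)=\pr(\lambda_v(y)+\log(q_v)\gamma_{\psi_v(q(y))})$, which vanishes on $\Omega_v$ by \eqref{eq_residue}. In general $\ell_{\xi,\chi}(y)=c_\chi\ell_\chi(a_\xi y)$ with $c_\chi\in\overline K{}^\times$. For almost all $v$, the $c_\chi$ and the coordinates of $a_\xi$ are units of $K_v^{\mathrm{nr}}$, and we apply \eqref{eq_residue} to $a_\xi y$.
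\end{proof}

We let $\cT(\A_K)\subset\A_E$ be the restricted product of the $\cT(K_v)$ with respect to the $\Omega_v$. The sum $h_\xi=\sum_vh_{\xi,v}$ is defined on this space and is invariant under $T(K)$.

\subsection{Tamagawa number of a toric stack}\label{ss_tamagawa}

We follow the construction by quotient measures of \cite{Sal,Bon}. For any twist $q':\cT'\to X_{K_v}$ of $q$, the form $\omega_T$ identifies $q'^*\omega_X^{-1}$ with $\omega_{\cT'}^{-1}$. The metric $\|\cdot\|'_v$ attached to $\omega_{X,\orb}^{-1}$ thus defines a $T(K_v)$-invariant measure on $\cT'(K_v)$. The quotients of these measures by $|\omega_T|_v$ together form a measure $\mu_{X,v}$ on $X(K_v)$.

Fix a translation invariant volume form $dy$ on $E$. Its dual section has the same weight as $\ell_{\xi,\chi}$ for $\chi=\sum_i[D_i]$. Hence there is $c_\xi\in K^\times$ such that the invariant measure attached to $q_\xi$ is
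\begin{equation}\label{eq_measure}
|c_\xi|_v\,e^{-\deg h_{\xi,v}(y)}\,|dy|_v .
\end{equation}
By \eqref{eq_local}, Lemma~\ref{lem_H1}, Proposition~\ref{prop_heights} and (T4), for almost all $v$ we have
\begin{equation}\label{eq_density}
L_v(1)^{-1}\mu_{X,v}(X(K_v))=\Vol(\Omega_v)=1+O(q_v^{-2}).
\end{equation}
The last estimate holds because $A$ contains $0$ and all the $e_i$.

\begin{definition}
We set $\mu_X=L^*\Delta_K^{-\dim(X)/2}\prod_vL_v(1)^{-1}\mu_{X,v}$ and
\[
X(\A_K)^{\cT}=\bigcup_{\xi\in H^1(K,T)}\prod_vq_\xi(\cT(K_v)),\qquad\tau_{\orb}(X)=\mu_X\bigl(X(\A_K)^{\cT}\bigr).
\]
\end{definition}

The product converges and $\tau_{\orb}(X)>0$, by \eqref{eq_density} and Lemma~\ref{lem_H1}. We give $\A_E$ the measure $dy=\Delta_K^{-\#I/2}\prod_v|dy|_v$, for which $\A_E/E$ has volume one. Since $\#I=r+\dim X$, formula \eqref{eq_measure} and the product formula show that, on $q_\xi(\cT(\A_K))=\prod_vq_\xi(\cT(K_v))$,
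\begin{equation}\label{eq_quotient}
\mu_X\text{ is the quotient of }e^{-\deg h_\xi(y)}dy\text{ by }dg .
\end{equation}

\subsection{The split case over the rationals}\label{ss_split}

Suppose that $K=\Q$, that $X$ is split and that all places are natural. These are the \emph{natural heights} of \cite{Bon}. Put
\[
\Omega=\{y\in\Z^I\mid v_p(y)\in A\text{ for all }p\}.
\]
This is the integral parametrization of \cite[\S6]{Bon}. The map $T(\Q)\to\bigoplus_pT(\Q_p)/T(\Z_p)$ is surjective, with kernel $T(\Z)$ of order $2^r$. By \eqref{eq_local}, the groupoid $X(\Q)$ is therefore $[\Omega/T(\Z)]$, and Proposition~\ref{prop_heights} gives
\begin{equation}\label{eq_count}
\sharp X(\Q)_{h\in\D}=2^{-r}\,\#\{y\in\Omega\mid\lambda_\infty(y)\in\D\}.
\end{equation}
Take the standard forms $\omega_T$ and $dy$, and use them to identify $\omega_X^{-1}$ with $L_{\sum[D_i]}$, so that $c_0=1$. Then $\Vol(\Omega_p)=(1-1/p)^r\mu_{X,p}(X(\Q_p))$ for every $p$. Integrating along the orbits of $T(\R)$ gives $\Vol(\lambda_\infty^{-1}(\D))=2^r\mu_{X,\infty}(X(\R))\nu(\D)$. Hence
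\begin{equation}\label{eq_constant}
\tau_{\orb}(X)\nu(\D)=2^{-r}\Vol(\lambda_\infty^{-1}(\D))\prod_p\Vol(\Omega_p).
\end{equation}

\begin{remark}\label{rem_normalisation}
Here $\tau_{\orb}(X)=\mu_{X,\infty}(X(\R))\prod_p(1-1/p)^r\mu_{X,p}(X(\Q_p))$. The definition in \cite{Bon} has a further factor $1/\#G(\Z)$, where $G$ is the generic stabilizer. This factor is $1$ if $N$ has no $2$-torsion, and with the present conventions it must be omitted. For instance, if $X=B\mu_2$, then $\tau_{\orb}(X)=12/\pi^2$ and $\nu=\frac12e^{t_s}dt_s$. This agrees with the count of squarefree integers of both signs, each with weight $\frac12$.
\end{remark}

\section{Multi-height distribution for split toric stacks over the rationals}

In this section and the next we keep the hypotheses of \S\ref{ss_split}.

\subsection{A M\"obius function adapted to the twisted sectors}

We shall need to keep some of the coordinates fixed.

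\begin{Notations}
Let $I'\subset I$ and $z\in\Z^{I\setminus I'}$. Put
\[
\cN(z)=\{y\in(\N^*)^{I'}\mid(y,z)\in\Omega\},\qquad A_p(z)=\{a\in\N^{I'}\mid(a,v_p(z))\in A\}.
\]
For large $p$, the set $A_p(z)$ is a set $A(z)$ independent of $p$. We say that $z$ is \emph{admissible} if $0\in A_p(z)$ for all $p$ and $e_i\in A(z)$ for all $i\in I'$. This holds for $z=(1,\dots,1)$, and in particular when $I'=I$. For $\rho\in I'\cap R$, let $k_\rho$ be the number of $j\in I'$ with $e_\rho+e_j\notin A(z)$. We write $\Pi(d)=\prod_id_i$.
\end{Notations}

Let $z$ be admissible. Consider the power series
\[
F_p(x)=\sum_{a\in A_p(z)}x^a,\qquad G_p(x)=F_p(x)\prod_{\rho\in I'\cap R}(1-x_\rho)\prod_{s\in I'\cap S}(1+x_s)^{-1}.
\]
Let $\widetilde\mu$ be the multiplicative function on $(\N^*)^{I'}$ with $\sum_a\widetilde\mu(p^a)x^a=G_p(x)$. Let $f_i$ be the constant function $1$ if $i\in R$, and the indicator function of the squarefree integers if $i\in S$. Comparing Euler factors gives
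\begin{equation}\label{eq_mobius}
\one_{\cN(z)}(y)=\sum_{d\mid y}\widetilde\mu(d)\prod_{i\in I'}f_i(y_i/d_i).
\end{equation}

\begin{lemma}\label{lem_mobius}
Let $z$ be admissible.
\begin{enumerate}
\item If $\eta_i\geqslant0$ and $\sum_i\eta_i<1$, then $\sum_d|\widetilde\mu(d)|\prod_id_i^{\eta_i-1}<\infty$.
\item For $\rho\in I'\cap R$ and $Y\geqslant1$,
\[
\sum_d\frac{|\widetilde\mu(d)|}{\Pi(d)}\min\Bigl(1,\frac{d_\rho}{Y}\Bigr)\ll\frac{(\log3Y)^{k_\rho}}{Y}.
\]
\item The number $c(z)=\prod_p(1-1/p)^{\#I'}F_p(1/p,\dots,1/p)$ is positive. It equals $\zeta(2)^{-\#(I'\cap S)}\sum_d\widetilde\mu(d)/\Pi(d)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the properties of $A$, the series $F_p\prod_\rho(1-x_\rho)$ is a polynomial of degree at most one in each variable. Hence $G_p$ has bounded coefficients and degree at most one in each $x_\rho$. Any single Euler factor in (1) or (2) is therefore harmless, and we may assume that $A_p(z)=A(z)$. If all variables but one are set to zero, then $G_p$ becomes $1$, by admissibility. So every non-constant monomial of $G_p$ involves at least two variables. The Euler factor in (1) is thus $1+O(p^{-2+\sum\eta_i})$. This proves (1), and (3) follows since each factor is positive.

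For $j\neq\rho$, the coefficient of $x_\rho x_j$ in $G_p$ is $\one_{A(z)}(e_\rho+e_j)-1$. All other non-constant monomials have degree at least two in the variables different from $x_\rho$. Uniformly for $0<\eps\leqslant1$, we get
\[
\sum_d\frac{|\widetilde\mu(d)|}{\Pi(d)}d_\rho^{1-\eps}\ll\prod_p\bigl(1+k_\rho p^{-1-\eps}+O(p^{-2})\bigr)\ll\eps^{-k_\rho}.
\]
To obtain (2), use $\min(1,d_\rho/Y)\leqslant(d_\rho/Y)^{1-\eps}$ with $\eps=1/\log3Y$.
\end{proof}

If $I'=I$, then $c(z)=\prod_p\Vol(\Omega_p)$.

\subsection{Comparison of product measures}

Fix $\theta\in\left]0,1\right[$ such that
\begin{equation}\label{eq_theta}
Q(x)=x/\zeta(2)+O(x^\theta).
\end{equation}
We may take $\theta=\frac12$, or any $\theta\in\left]\vartheta,1\right[$. For $Y>0$, define measures on $\R_{>0}$ by
\[
m_{i,Y}=\frac1Y\sum_{n\geqslant1}f_i(n)\delta_{n/Y},\qquad m_{\rho,\infty}=dx,\qquad m_{s,\infty}=\frac{dx}{\zeta(2)} .
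\]
Put $\Delta_\rho(Y)=\min(1,Y^{-1})$ and $\Delta_s(Y)=\min(1,Y^{\theta-1})$. For every interval $J\subset\left]0,C\right]$ and all $Y>0$,
\begin{equation}\label{eq_disc}
m_{i,Y}(J)\leqslant C,\qquad|m_{i,Y}(J)-m_{i,\infty}(J)|\ll_C\Delta_i(Y).
\end{equation}
For $Y\in\left]0,\infty\right]^{I'}$ we write $m_Y=\bigotimes_im_{i,Y_i}$.

A bounded Borel set $\cD\subset\R_{>0}^{I'}$ is called \emph{simple} if its intersection with any line parallel to an axis is a union of a bounded number of intervals. For admissible $z$, the set $\{y\in\R_{>0}^{I'}\mid\lambda_\infty(y,z)\in\D\}$ is simple. Indeed, it is bounded by Lemma~\ref{lem_proper}, and in logarithmic coordinates it is a finite union of convex polyhedra by Lemma~\ref{lem_comb}(1). The next lemma is a variant of Davenport's principle \cite{Dav}.

\begin{lemma}\label{lem_davenport}
Let $\cD$ be simple and $Y\in\R_{>0}^{I'}$. Let $Y'$ be obtained from $Y$ by replacing the coordinates in a subset $J\subset I'$ by $\infty$. Then $|m_Y(\cD)-m_{Y'}(\cD)|\ll_{\cD}\sum_{i\in J}\Delta_i(Y_i)$.
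\end{lemma}

\begin{proof}
Change one coordinate $i$ at a time, and integrate first in that coordinate. By \eqref{eq_disc}, the inner integral changes by $O(\Delta_i(Y_i))$, and the other measures have bounded mass on the projection of $\cD$.
\end{proof}

Let $Y\cD$ be the image of $\cD$ under $x\mapsto(Y_ix_i)_i$. Summing \eqref{eq_mobius} over this set gives
\begin{equation}\label{eq_expansion}
\frac{\#(\cN(z)\cap Y\cD)}{\Pi(Y)}=\sum_d\frac{\widetilde\mu(d)}{\Pi(d)}\,m_{(Y_i/d_i)_i}(\cD).
\end{equation}

\begin{prop}\label{prop_count}
Let $z$ be admissible and $\cD$ simple. Uniformly for $Y\in\left[1,\infty\right[^{I'}$,
\[
\frac{\#(\cN(z)\cap Y\cD)}{\Pi(Y)}=c(z)\Vol(\cD)+O\Bigl(\sum_{\rho\in I'\cap R}\frac{(\log3Y_\rho)^{k_\rho}}{Y_\rho}+\sum_{s\in I'\cap S}Y_s^{\theta-1}\Bigr).
\]
\end{prop}

\begin{proof}
Apply Lemma~\ref{lem_davenport} with $J=I'$ to each term of \eqref{eq_expansion}. The main terms add up to $c(z)\Vol(\cD)$, by Lemma~\ref{lem_mobius}(3). The error is
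\[
\ll\sum_{i\in I'}\sum_d\frac{|\widetilde\mu(d)|}{\Pi(d)}\Delta_i(Y_i/d_i).
\]
For a ray we use Lemma~\ref{lem_mobius}(2). For a sector we use $\Delta_s(Y_s/d_s)\leqslant(d_s/Y_s)^{1-\theta}$ and Lemma~\ref{lem_mobius}(1).
\end{proof}

\subsection{Conclusion}

\begin{theorem}\label{thm_uniform}
Let $\theta$ satisfy \eqref{eq_theta}, and let $k_\rho$ be the number of $j\in I$ such that no cone contains both $\overline b_\rho$ and $\overline b_j$. Uniformly for $w\in V$ with all $w_i\geqslant0$,
\[
\sharp X(\Q)_{h\in\D+w}=e^{\deg w}\Bigl(\tau_{\orb}(X)\nu(\D)+O\Bigl(\sum_{\rho\in R}(1+w_\rho)^{k_\rho}e^{-w_\rho}+\sum_{s\in S}e^{-(1-\theta)w_s}\Bigr)\Bigr).
\]
\end{theorem}

\begin{proof}
Put $Y_i=e^{w_i}$ and $\cD=\lambda_\infty^{-1}(\D)\cap\R_{>0}^I$. By \eqref{eq_equiv}, $\lambda_\infty^{-1}(\D+w)=Y\lambda_\infty^{-1}(\D)$. On this set $|y_i|\ll Y_i$ and $y_s\neq0$, so the integral points with a zero coordinate number $O(\sum_\rho\Pi(Y)/Y_\rho)$. Both $\Omega$ and $\lambda_\infty$ are invariant under changes of signs. Hence \eqref{eq_count} gives
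\begin{equation}\label{eq_positive}
\sharp X(\Q)_{h\in\D+w}=2^{\#I-r}\,\#(\Omega\cap Y\cD)+O\Bigl(\sum_{\rho\in R}\Pi(Y)/Y_\rho\Bigr).
\end{equation}
We conclude by Proposition~\ref{prop_count} with $I'=I$, together with \eqref{eq_constant}.
\end{proof}

Taking $w=\log(B)u$ and $\theta$ close to $\vartheta$ proves Theorem~\ref{thm_A}(1).

\begin{proof}[Proof of Theorem~\ref{thm_B}]
Let $I_+,I_0,I_-$ be the sets on which $u_i$ is positive, zero and negative. Take $I'=I_+$ and define
\[
\nu_u(\D)=2^{-r}\sum_{\substack{z\in\Z^{I_0}\times\{0\}^{I_-}\\ z\text{ admissible}}}c(z)\Vol\{y\in(\R^\times)^{I_+}\mid\lambda_\infty(y,z)\in\D\}.
\]
For bounded $\D$ only finitely many terms are non-zero. The coordinates of a point counted in \eqref{eq_count} for $\D_B$ are $O(B^{u_i})$. For large $B$ such a point is therefore $(y,z)$, with $z$ in a fixed finite subset of $\Z^{I_0}\times\{0\}^{I_-}$.

If $z$ is not admissible, then either no $(y,z)$ lies in $\Omega$, or $e_i\notin A(z)$ for some $i\in I_+$. In the latter case $y_i=\pm1$, because $A_p(z)\subset A(z)$ for every $p$. The points with $|y_i|\leqslant1$ for some $i\in I_+$ are absorbed in the error term. Applying Proposition~\ref{prop_count} to each admissible $z$ gives the formula. If $I_+$ is empty, there is no error term.

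Suppose that $\nu_u=0$. Then the vector $z$ equal to $1$ on $I_0$ and to $0$ on $I_-$ is not admissible. So either $I_-$ is not conical, and no point is counted for large $B$, or there is $i\in I_+$ such that no cone contains $\overline b_i$ and the rays of $I_-$. In the second case, a point of $\Omega$ vanishing on $I_-$ has $y_i=\pm1$. The $i$-th coordinate of its height is then $\log|y_i|=0$, by the definition of $\lambda_\infty$. This is impossible in $\D_B$ for large $B$.

Finally, suppose that $I_-$ is empty and that $i\in I_0$. Let $z_i=2$ and let the other coordinates of $z$ be $1$. This vector is admissible. For $y$ near $(1,\dots,1)$ we have $\lambda_\infty(y,z)_i=\log2$. This is clear if $i$ is a sector. If $i$ is a ray, it holds because no cone containing $\overline b_i$ meets a small neighbourhood of $-\log(2)\overline b_i$. So $\nu_u$ gives positive mass to the hyperplane $t_i=\log2$, whereas $\nu$ does not.
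\end{proof}

\section{Optimality of the error term}

\begin{Notations}
We fix $u\in V$ with all $u_i>0$, and we put $Y_i=B^{u_i}$ and
\[
\cE(\D,B)=B^{-\deg u}\,\sharp X(\Q)_{h\in\D_B}-\tau_{\orb}(X)\nu(\D).
\]
\end{Notations}

\subsection{The contribution of a ray}

\begin{prop}\label{prop_ray}
For every $\rho\in R$ there is a compact polyhedron $\D$ with non-empty interior such that $\limsup_{B\to\infty}B^{u_\rho}|\cE(\D,B)|>0$.
\end{prop}

\begin{proof}
Let $\sigma$ be a maximal cone containing $-\overline b_\rho$, and put $J=I\setminus\sigma(1)$. Then $\rho\in J$, and $(t_j)_{j\in J}$ is a system of coordinates on $V$. Let $\D$ be defined by $0\leqslant t_j\leqslant1$ for $j\in J$. Let $c>0$ be the minimum of $e^{t_i}$ for $t\in\D$ and $i\in\sigma(1)$. If $x\in[1,e]^J\times\left]0,c\right]^{\sigma(1)}$, then $\lambda_\infty(x)$ is the point of $\D$ with coordinates $(\log x_j)_{j\in J}$.

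Choose $B$ such that $Y_\rho$ is a large prime $p$. Apply Proposition~\ref{prop_count} with $I'=I\setminus\{\rho\}$, $z=1$ and $\cD=[1,e]^{J\setminus\{\rho\}}\times\left]0,c\right]^{\sigma(1)}$. It gives $\gg B^{\deg u-u_\rho}$ points $y\in\cN(1)\cap Y\cD$. Only $O(B^{\deg u-u_\rho}/p)$ of them have a coordinate divisible by $p$. For each of the others, the point $(y,p)$ lies in $\Omega$, since its valuation vector at $p$ is $e_\rho$. Its height lies on the facet of $\D_B$ on which $t_\rho$ is minimal.

None of these points is counted for $\D_{B'}$ when $B'>B$. On the other hand, $\D$ is closed and bounded sets contain the heights of finitely many points. So if $B'$ is close enough to $B$, every point counted for $\D_{B'}$ is counted for $\D_B$. Thus $\cE(\D,B)-\cE(\D,B')\gg B^{-u_\rho}$ for $B'$ slightly larger than $B$, and the proposition follows.
\end{proof}

\subsection{The contribution of the twisted sectors}

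We now take $I'=I$. We first construct polyhedra for which the sector coordinates separate.

Let $V_0$ be the kernel of the projection $V\to\R^S$. This projection has a linear section $j$ such that $\sum_{\rho\in R}j(x)_\rho=0$ for all $x$. This is clear if $R$ is empty. Otherwise, since $\Sigma$ is complete, $V_0$ contains a non-negative vector $t^0$ with $\deg t^0=1$, and we put $j(e_s)=\gamma_s+(\sum_\rho q_\rho(s))t^0$. Fix a compact polyhedron $\D_0$ with non-empty interior in $V_0$. For $\eta\in\{1,2\}^S$, set
\[
\D(\eta)=\D_0+j\Bigl(\prod_{s\in S}[\log\eta_s,\log2\eta_s]\Bigr).
\]
For $Y>0$ and $s\in S$, define
\[
\phi(Y)=\frac{\zeta(2)}{Y}\sum_{Y\leqslant n\leqslant2Y}f_s(n)-1,\qquad
\Phi_s(Y)=\Bigl(\sum_d\frac{\widetilde\mu(d)}{\Pi(d)}\Bigr)^{-1}\sum_d\frac{\widetilde\mu(d)}{\Pi(d)}\,\phi(Y/d_s).
\]
We have $\phi(Y)\ll\min(1,Y^{-1/2})$. By Lemma~\ref{lem_mobius}(1), the same bound holds for $\Phi_s$.

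\begin{prop}\label{prop_second}
For $\eta\in\{1,2\}^S$,
\[
\frac{\cE(\D(\eta),B)}{\tau_{\orb}(X)\nu(\D(\eta))}=\sum_{s\in S}\Phi_s(\eta_sB^{u_s})+O\bigl(B^{-\min_iu_i+\eps}\bigr).
\]
\end{prop}

\begin{proof}
Let $\cD=\lambda_\infty^{-1}(\D(\eta))\cap\R_{>0}^I$. Since $\lambda_\infty(y)_s=\log y_s$, the fibre of $\cD$ over $y_S\in\R_{>0}^S$ is empty unless $y_S\in\prod_s[\eta_s,2\eta_s]$. In that case, by \eqref{eq_equiv}, it is the image of $\{y_R\in\R_{>0}^R\mid\lambda_\infty(y_R,1)\in\D_0\}$ under the diagonal map with entries $\exp(j(\log y_S)_\rho)$. This map has determinant one, so the volume of the fibre is a constant.

Start from \eqref{eq_positive} and \eqref{eq_expansion}, and apply Lemma~\ref{lem_davenport} with $J=R$. By Lemma~\ref{lem_mobius}(2), the total error is $O(\sum_\rho Y_\rho^{-1+\eps})$. Moreover
\[
m_{s,Y}([\eta_s,2\eta_s])=\eta_s\zeta(2)^{-1}(1+\phi(\eta_sY)).
\]
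So there is a constant $C$ such that
\[
B^{-\deg u}\,\sharp X(\Q)_{h\in\D(\eta)_B}=C\sum_d\frac{\widetilde\mu(d)}{\Pi(d)}\prod_{s\in S}\bigl(1+\phi(\eta_sY_s/d_s)\bigr)+O\Bigl(\sum_{\rho\in R}Y_\rho^{-1+\eps}\Bigr).
\]
Expand the product. A term which involves two distinct sectors $s,s'$ is
\[
\ll(d_sd_{s'}/Y_sY_{s'})^{1/2-\eps}.
\]
By Lemma~\ref{lem_mobius}(1), it contributes $O((Y_sY_{s'})^{-1/2+\eps})$ in total. The constant term is $C\sum_d\widetilde\mu(d)/\Pi(d)$. Letting $B\to\infty$ and using Theorem~\ref{thm_uniform}, we see that it equals $\tau_{\orb}(X)\nu(\D(\eta))$. The linear terms then give the stated sum.
\end{proof}

The next lemma shows that passing from $\phi$ to $\Phi_s$ gains no power of $Y$.

\begin{lemma}\label{lem_inversion}
Let $s\in S$ and $0<\theta<1$. If $\Phi_s(Y)-\Phi_s(2Y)\ll Y^{\theta-1}$ for $Y\geqslant1$, then $Q(x)=x/\zeta(2)+O(x^\theta)$.
\end{lemma}

\begin{proof}
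Since $\Phi_s$ tends to $0$, summing the hypothesis over $Y,2Y,4Y,\dots$ gives $\Phi_s(Y)\ll Y^{\theta-1}$ for $Y\geqslant1$. As $\Phi_s$ is bounded, this holds for all $Y>0$.

Group the terms of $\Phi_s$ according to $d_s$, so that $\Phi_s(Y)=\sum_nb(n)n^{-1}\phi(Y/n)$. The series $\sum_nb(n)n^{-z}$ is a positive multiple of $\prod_pG_p(x)$, evaluated at $x_s=p^{-z}$ and $x_i=1/p$ for $i\neq s$. Write $F_p=F^{(0)}+x_sF^{(1)}$, with $F^{(0)}$ and $F^{(1)}$ independent of $x_s$. Both have constant term $1$. Since $A$ is stable under decreasing $a_s$, we have $0\leqslant F^{(1)}\leqslant F^{(0)}$ coefficientwise. The value $c_p$ of $F^{(1)}/F^{(0)}$ at $(1/p,\dots,1/p)$ therefore satisfies $0<c_p\leqslant1$ and $c_p=1+O(1/p)$. We obtain
\[
\sum_n\frac{b(n)}{n^z}=b(1)\prod_p\frac{1+c_pp^{-z}}{1+p^{-z}},\qquad b(1)>0 .
\]
The Dirichlet inverse $b^*$ of $b$ has generating series
\[
b(1)^{-1}\prod_p\Bigl(1+(1-c_p)\sum_{k\geqslant1}(-c_p)^{k-1}p^{-kz}\Bigr),
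\]
which converges absolutely for $\Re z>0$. As $\phi$ is bounded, we may invert the convolution:
\[
\phi(Y)=\sum_n\frac{b^*(n)}{n}\Phi_s(Y/n)\ll Y^{\theta-1}\sum_n\frac{|b^*(n)|}{n^\theta}\ll Y^{\theta-1}.
\]
Thus $Q(2Y)-Q(Y)=Y/\zeta(2)+O(Y^\theta)$ for $Y\geqslant1$. A dyadic summation completes the proof.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm_A}(2)]
If $\delta(u)=u_\rho$ for some ray $\rho$, we apply Proposition~\ref{prop_ray}. Otherwise $\delta(u)=(1-\vartheta)u_s$ for some $s\in S$, and $\delta(u)<\min_iu_i$ because $\vartheta>0$. Let $\eta=(1,\dots,1)$ and $\eta'=\eta+e_s$. We claim that $\D(\eta)$ or $\D(\eta')$ has the required property.

If not, there is $\delta$ with $\delta(u)<\delta<\min_iu_i$ such that $\cE(\D(\eta),B)$ and $\cE(\D(\eta'),B)$ are both $O(B^{-\delta})$. Write $\delta=(1-\theta)u_s$, so that $0<\theta<\vartheta$. When we subtract the two formulas of Proposition~\ref{prop_second}, the sectors other than $s$ cancel. We are left with $\Phi_s(Y)-\Phi_s(2Y)\ll Y^{\theta-1}$. By Lemma~\ref{lem_inversion}, this contradicts the definition of $\vartheta$.
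\end{proof}

\begin{remark}\label{rem_axer}
We recall Axer's classical argument bounding $\vartheta$. Suppose that $\zeta$ has no zero of real part greater than $\Theta<1$. Then $M(x)=\sum_{n\leqslant x}\mu(n)\ll x^{\Theta+\eps}$. For $1\leqslant y\leqslant\sqrt x$,
\[
Q(x)=\sum_{d\leqslant y}\mu(d)\Bigl\lfloor\frac{x}{d^2}\Bigr\rfloor+\sum_{m\leqslant x/y^2}\bigl(M(\sqrt{x/m})-M(y)\bigr)=\frac{x}{\zeta(2)}+O(y+xy^{\Theta-2+\eps}).
\]
Hence $\vartheta\leqslant1/(3-\Theta)$, which is $\frac8{17}$ for $\Theta=\frac78$.
\end{remark}

\section{Multi-height distribution for toric stacks over number fields}

We return to an arbitrary toric stack over $K$, with an arbitrary system of heights.

\subsection{Lattice points and M\"obius inversion}

\begin{Notations}
A bounded Borel set $\cR\subset E_\infty=E\otimes_\Q\R$ has \emph{thin boundary} if the $\eta$-neighbourhood of $\partial\cR$ has volume $O(\eta)$ for $0<\eta\leqslant1$. A vector $Y\in\left[1,\infty\right[^{I/\Gamma}$ acts on $K_o\otimes_\Q\R$ by the scalar $Y_o^{1/n_o}$. It multiplies volumes in $E_\infty$ by $\Pi(Y)$.
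\end{Notations}

\begin{prop}\label{prop_lattice}
Let $\cR$ have thin boundary. Let $\cM$ be a finite set of finite places containing those which are not good, and let $\cC\subset\prod_{v\in\cM}E_v$ be compact and open. Put $\mathcal A_Y=Y\cR\times\cC\times\prod_{v\notin\cM}\Omega_v\subset\A_E$, where $v$ runs over finite places. Then
\[
\#(E\cap\mathcal A_Y)=\Vol(\mathcal A_Y)+O\Bigl(\Pi(Y)\sum_oY_o^{-\kappa_o+\eps}\Bigr).
\]
\end{prop}

\begin{proof}
We may assume that $\cC$ is a coset of an ideal of finite index in $\prod_{v\in\cM}\cO_{E_v}$. All points counted lie in a fixed fractional ideal $\mathfrak c$ of $E$ supported above $\cM$. Those with $y_o=0$ number $O(\Pi(Y)/Y_o)$. We may therefore remove the subspaces $y_o=0$ from $\cR$, which keeps its boundary thin.

For $v\notin\cM$, the ideals of finite index in $\cO_{E_v}$ correspond to the $\Gamma_v$-invariant vectors $a\in\N^I$, and the index is $q_v^{\deg a}$. Put
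\[
\mu_v(a)=\sum_J(-1)^{\#(J/\Gamma_v)}\one_A\Bigl(a-\sum_{i\in J}e_i\Bigr),
\]
where $J$ runs over the $\Gamma_v$-stable subsets of $\supp a$. Let $\mu_E=\prod_v\mu_v$ be the resulting multiplicative function on the ideals $\fd=(\fd_o)_o$ of finite index in $\cO_E$ which are prime to $\cM$. By inclusion--exclusion, for $y\in E^\times$,
\[
\prod_{v\notin\cM}\one_{\Omega_v}(y)=\sum_\fd\mu_E(\fd)\prod_{v\notin\cM}\one_{\fd_v}(y).
\]
We have $\mu_v(0)=1$ and $|\mu_v|\leqslant2^{\#I}$. By the properties of $A$, $\mu_v(a)$ vanishes if $\deg a=1$, if $a_\rho\geqslant2$ for some ray, or if $a_s\geqslant3$ for some sector. The Euler factor of the series
\begin{equation}\label{eq_series}
\sum_\fd|\mu_E(\fd)|\,\frac{(\Nm\fd_o)^{\kappa}}{\Nm\fd}\qquad(0\leqslant\kappa<1)
\end{equation}
is therefore $1+O(q_v^{-2+2\kappa})$, and it is $1+O(q_v^{-2+\kappa})$ if $o$ is a single ray. In particular \eqref{eq_series} converges for $\kappa<\kappa_o$.

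Let $\mathcal A_{Y,\fd}=Y\cR\times\cC\times\prod_{v\notin\cM}\fd_v$, and put $\eta=\max_o(\Nm\fd_o/Y_o)^{1/n_o}$. We claim that
\begin{equation}\label{eq_claim}
\#(E\cap\mathcal A_{Y,\fd})=\Vol(\mathcal A_{Y,\fd})+O\Bigl(\frac{\Pi(Y)}{\Nm\fd}\min(1,\eta)\Bigr).
\end{equation}
A non-zero element of a fractional ideal $\mathfrak a$ of $K_o$ has absolute norm at least $\Nm\mathfrak a$, hence length $\gg(\Nm\mathfrak a)^{1/n_o}$. By Minkowski's second theorem, $\mathfrak a$ then has a fundamental parallelepiped of diameter $\ll(\Nm\mathfrak a)^{1/n_o}$.

The conditions at the finite places define a translate of $\mathfrak m\fd$, for a fixed ideal $\mathfrak m$. After applying $Y^{-1}$, we are counting the points in $\cR$ of a translated lattice whose cells have volume $\asymp\Nm\fd/\Pi(Y)$ and diameter $O(\eta)$. If $\eta\leqslant1$, the cells meeting $\partial\cR$ have total volume $O(\eta)$, and \eqref{eq_claim} follows. If $\eta>1$, we use that $y_o$ is a non-zero element of $\mathfrak c_o\fd_o$ of length $O(Y_o^{1/n_o})$. There are $O(Y_o/\Nm\fd_o)$ such elements, by the lower bound for lengths. Both the count and the volume are then $O(\Pi(Y)/\Nm\fd)$, and \eqref{eq_claim} holds again.

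Multiply \eqref{eq_claim} by $\mu_E(\fd)$ and sum over $\fd$. The volumes add up to $\Vol(\mathcal A_Y)$. For small $\eps$ we have $\min(1,\eta)\leqslant\sum_o(\Nm\fd_o/Y_o)^{\kappa_o-\eps}$, so the convergence of \eqref{eq_series} gives the error term.
\end{proof}

\subsection{A fundamental domain for the action of the torus}

We keep the notation of (T3). For $w\in V$, let $g_w\in\prod_{v\mid\infty}T(K_v)$ have all its components equal to $\exp(w/[K:\Q])\in\Lambda^\Gamma\otimes\R_{>0}$. Then $\sum_{v\mid\infty}\Log_vg_w=w$. The element $g_w$ acts on $K_o\otimes_\Q\R$ by the scalar $Y_o^{1/n_o}$, where
\[
Y_o=e^{\langle[D_o],w\rangle}.
\]
The vectors $(\Log_vg_w)_{v\mid\infty}$ form a complement of $\cL^0$, by which we identify $\cL$ with $\cL^0\times V$. Let $\lambda^0(y)$ be the component in $\cL^0$ of $(\lambda_v(y_v))_{v\mid\infty}$.

Choose a half-open fundamental parallelepiped $F\subset\cL^0$ for the image of $U$, and a set $C$ of representatives of $T(\A_{K,f})/T(K)\mathbf K$. Fix $\xi\in H^1(K,T)$. For $y\in\cT(\A_K)$, put
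\[
W_w(y)=\frac{1}{\#U_0}\,\one_F(\lambda^0(y))\,\one_{\D+w}(h_\xi(y))\sum_{c\in C}\prod_{v\nmid\infty}\one_{c_v\Omega_v}(y_v),
\]
and extend $W_w$ by zero to $\A_E$. Then $W_w(y)=W_0(g_w^{-1}y)$.

\begin{lemma}\label{lem_unfold}
Let $f$ be a continuous function on $\prod_vX(K_v)$. Then
\begin{align*}
\sum_{y\in E}f(q_\xi(y))W_w(y)&=\sum_{\substack{P\in q_\xi(\cT(K))\\ h(P)\in\D+w}}\frac{f(P)}{\#\Aut(P)},\\
\int_{\A_E}f(q_\xi(y))W_w(y)\,dy&=\tau(T)\,e^{\deg w}\nu(\D)\int_{q_\xi(\cT(\A_K))}f\,d\mu_X .
\end{align*}
\end{lemma}

\begin{proof}
Let $y\in\cT(\A_K)$. By \eqref{eq_local}, there is exactly one $c\in C$ for which the finite part of $gy$ lies in $\prod_vc_v\Omega_v$ for some $g\in T(K)$. These $g$ form a coset of $U$, and exactly $\#U_0$ of them satisfy $\lambda^0(gy)\in F$. Hence
\[
\sum_{g\in T(K)}W_w(gy)=\one_{\D+w}(h_\xi(y)).
\]
The first formula follows, since $\Aut(q_\xi(y))$ is the stabilizer of $y$ in $T(K)$. For the second, we integrate first along the orbits, using \eqref{eq_quotient}. By (T4),
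\begin{align*}
\int_{T(\A_K)}W_w(gy)e^{\deg h_\xi(gy)}dg&=\int_{T(\A_K)/T(K)}\one_{\D+w}(h_\xi(gy))e^{\deg h_\xi(gy)}dg\\
&=\tau(T)\,\nu(\D+w).\qedhere
\end{align*}
\end{proof}

Consider the map
\[
\Xi=\Bigl(\lambda^0,\sum_{v\mid\infty}h_{\xi,v}\Bigr):\prod_{v\mid\infty}\cT(K_v)\longrightarrow\cL^0\times V=\cL .
\]

\begin{lemma}\label{lem_boundary}
The map $\Xi$ is proper, and the image of Lebesgue measure under $\Xi$ has a continuous density. If the system of heights is regular, then $\Xi^{-1}(F\times\D)$ has thin boundary for every $\D$.
\end{lemma}

\begin{proof}
The difference between $\Xi$ and $(\lambda_v)_{v\mid\infty}$ is continuous and invariant under $\prod_{v\mid\infty}T(K_v)$. By Lemma~\ref{lem_proper} it is bounded, and so $\Xi$ is proper. The image of Lebesgue measure is thus a Radon measure on $\cL$. By equivariance and (T1), translation by $(t_v)$ multiplies it by $\exp(\sum_v\deg t_v)$. It is therefore the product of this exponential and a Haar measure.

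The boundary of $\Xi^{-1}(F\times\D)$ in $E_\infty$ is a compact subset of $\prod_{v\mid\infty}\cT(K_v)$, and it is mapped into $\partial(F\times\D)$. In the regular case $\Xi$ is Lipschitz near it. For small $\eta$, its $\eta$-neighbourhood is thus mapped into an $O(\eta)$-neighbourhood of $\partial(F\times\D)$, which has volume $O(\eta)$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm_C}]
Let $\cM$ be a finite set of finite places such that every other finite place $v$ is good, satisfies $c_v\in T(\cO_v)$ for all $c\in C$, and has $h_{\xi,v}=0$ on $\Omega_v$. Then
\[
W_0=W'\cdot\prod_{v\notin\cM}\one_{\Omega_v},
\]
where $W'$ is a bounded function with compact support on $E_\infty\times\prod_{v\in\cM}E_v$.

Suppose first that the system is regular. Each set $\prod_{v\in\cM}c_v\Omega_v$ is a finite disjoint union of compact open sets $\cC$ on which $\sum_{v\in\cM}h_{\xi,v}$ takes a constant value $t_\cC$. So $W'$ is a finite linear combination of indicator functions of sets $\Xi^{-1}(F\times(\D-t_\cC))\times\cC$. By Lemma~\ref{lem_boundary} and Proposition~\ref{prop_lattice},
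\begin{equation}\label{eq_regular}
\sum_{y\in E}W_w(y)=\int_{\A_E}W_w\,dy+O\Bigl(e^{\deg w}\sum_oe^{-(\kappa_o-\eps)\langle[D_o],w\rangle}\Bigr),
\end{equation}
uniformly for $w\in V$ with all $w_i\geqslant0$.

Now let the system be arbitrary, and let $f$ be a real continuous function which depends on finitely many places. We enlarge $\cM$ to contain the finite ones among them. By Lemma~\ref{lem_boundary} and Fubini's theorem, the conditions $\lambda^0\in\partial F$ and $h_\xi\in\partial\D$ define null sets. The function $(f\circ q_\xi)W'$ is thus bounded, compactly supported and continuous almost everywhere. It therefore lies between two finite linear combinations of indicator functions of sets $\cR\times\cC$, with $\cR$ a box and $\cC$ compact open, whose integrals are arbitrarily close. Applying Proposition~\ref{prop_lattice} to both gives, for $w=\log(B)u$ and $B\to\infty$,
\begin{equation}\label{eq_continuous}
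\sum_{y\in E}f(q_\xi(y))W_w(y)=\int_{\A_E}f(q_\xi(y))W_w(y)\,dy+o(e^{\deg w}).
\end{equation}

It remains to sum \eqref{eq_regular} and \eqref{eq_continuous} over the finite group $H^1(K,T)$, using Lemma~\ref{lem_unfold}. By \eqref{eq_descent}, the left-hand sides add up to the sums in the theorem. The sets $q_\xi(\cT(\A_K))$ and $q_{\xi'}(\cT(\A_K))$ are equal if $\xi-\xi'\in\Sha(T)$, and disjoint otherwise. The main terms thus add up to
\[
\tau(T)\,\#\Sha(T)\,e^{\deg w}\nu(\D)\int_{X(\A_K)^{\cT}}f\,d\mu_X ,
\]
and $\tau(T)\,\#\Sha(T)=\beta_{\orb}(X)$ by (T4). This proves the second formula, and the first one when $f$ depends on finitely many places. Such functions are uniformly dense in the continuous functions on the compact space $\prod_vX(K_v)$, and the case $f=1$ bounds the total mass. The first formula follows for all $f$.
\end{proof}

\end{document}
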